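\documentclass[reqno,a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\Large\sc A short proof of the criterion\\[.5ex] for Arnold's monotonicity problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Newton number is an alternating sum of volumes which computes the Milnor number of a generic singularity. Selyanin found a criterion, valid in every dimension, for this number to stay the same when a lattice point is added to the Newton polyhedron. We give a short self-contained proof of it. Counting the points of an irrationally shifted lattice expresses the jump of the Newton number, and the Newton number of the projected polytope, as positive combinations of the same list of integers. These integers are non-negative because local $h$-polynomials are. We prove this fact as well, from the Koszul complex of a polynomial ring and the homology of balls and spheres.
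\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Gamma_+\subset\R^n_{\ge0}$ be a \emph{Newton polyhedron}, that is, the convex hull of a union of orthants $a+\R^n_{\ge 0}$ with $a\in\Z^n_{\ge0}\setminus\{O\}$. We always assume that it is \emph{convenient}: it meets every coordinate axis. Write $\Gamma$ for the union of its compact faces and put $\Gamma_-=\R^n_{\ge0}\setminus\Gamma_+$. By Kouchnirenko's theorem \cite{Kou76}, a generic germ with this polyhedron has Milnor number equal to the \emph{Newton number}
$$\nu(\Gamma_-)=\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\Vol(\Gamma_-\cap\R^I).$$
Here $\R^I$ is a coordinate subspace and $\Vol$ is the lattice volume in it, so that a unimodular simplex, and in particular a point, has volume $1$.

Arnold \cite[1982-16]{Ar} asked for an elementary explanation of the monotonicity of $\nu$. We are concerned with the case of equality. For a lattice point $G\in\Gamma_-$, $G\ne O$, put $\Gamma_{+G}=\Conv(\Gamma_+,G)$ and $\Gamma_{-G}=\R^n_{\ge0}\setminus\Gamma_{+G}$.

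\begin{problem}[Arnold's monotonicity problem]
For which pairs $(\Gamma_+,G)$ is $\nu(\Gamma_-)=\nu(\Gamma_{-G})$?
\end{problem}

The answer for $n=3$ is in \cite{BKW19}. Selyanin \cite{Sel} showed that this answer does not extend to $n=4$ and proved a criterion for all $n$, which we recall as Theorem \ref{main}. Its first part reduces the problem to the vanishing of the Newton number of a polytope of dimension $n-1$, in general non-convex. Its second part detects this vanishing on a triangulation. For convex polytopes, the later papers \cite{Sel25} and \cite{Sel26} classify the cases of vanishing and express the Newton number as a mixed volume.

This paper contains the following (see \S\ref{results} for the statements).
\begin{itemize}
\item Lemma \ref{pos}: a direct proof that local $h$-polynomials are non-negative.
\item Theorem \ref{jump}: a non-negative formula for $\nu(\Gamma_-)-\nu(\Gamma_{-G})$, and a companion formula with the same weights.
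\item Theorem \ref{main}: both parts of the criterion, in full generality.
\end{itemize}
The three non-negative analogues of the Kouchnirenko formula from \cite{Sel} are recovered in \S\ref{thin_proof} and \S\ref{links}. We do not revisit the classification in dimensions $4$ and $5$, which is obtained there as an application of the criterion.

\subsection{Comparison with the original proof}

The proof in \cite{Sel} has two layers. The first is the non-negativity of local $h$-polynomials, which is quoted. Its published proofs use either the Cohen--Macaulay property of face rings together with special systems of parameters, or intersection cohomology (see \cite{Stan92}, \cite{Ath12}, \cite{KS16} and \cite[\S2]{LPS23}). We replace it by the one-page computation of an Euler characteristic in \S\ref{pos_sec}.

The second layer develops ideas of Furuya \cite{Fur04}. The added region and its projection are both cut into ``sticky'' pieces around certain minimal simplices. One proves that the Newton number is additive over these pieces, projects each piece along its minimal simplex, and applies a non-negative formula to each projection. We need none of these steps. We work with one triangulation of $\Gamma_-$ and exchange the order of summation once (\S\ref{negl_proof}).

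\subsection{Sources of the ideas}

Expanding volumes into numbers of box points goes back to \cite{BM85}. The resulting Star-formula \eqref{star} and its derivation are taken from \cite{Sel}, which builds on \cite{Stap17}. The idea of comparing the pyramids over the faces visible from $G$ with the projections of these faces is also from \cite{Sel}. Irrational shifts were used by Beck and Sottile \cite{BS07} to move lattice points off all walls of a triangulation. Our shift is irrational only along one coordinate subspace, and serves to select the simplices whose span contains $G$.

Playing a cellular complex of a fan against a Koszul complex is a classical device, see \cite{Kou76}, \cite{Dan78} and \cite{BL03}. For a complete fan, the complex of \S\ref{pos_sec} is dual to the usual Danilov--Ishida complex. The closest earlier work on the local case is \cite{LPS23}. There, following \cite{Stan92}, Koszul complexes adapted to the faces of the orthant are split by monomials, and their exactness is deduced from the Cohen--Macaulay property. We use one Koszul complex for each cone of the fan, so only polynomial rings occur.

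\section{Preliminaries}

We keep the terminology of \cite{Sel}. Throughout, $C=\R^m_{\ge0}\oplus\R^{n-m}$ is the cone $\{x_1,\dots,x_m\ge0\}$ in $\R^n$, and $\le$ denotes the face relation. Rational subspaces and quotients carry the induced lattices.

\subsection{Polytopes and Newton numbers}

A \emph{polytope} $P\subset C$ is the union of a finite simplicial complex $T$ of lattice simplices, of pure dimension $n$. It need not be convex. A simplex or a cone in $C$ is a \emph{$V$-simplex} or a \emph{$V$-cone} if it has the same affine span as some face of $C$.

\begin{definition}
The \emph{Newton number} of $P$ in $C$ is
$$\nu_C(P)=\sum_{F\le C}(-1)^{\codim F}\Vol(P\cap F)=\sum_{\D\in T\text{ is }V}(-1)^{\codim\D}\Vol(\D),$$
where $\Vol(P\cap F)$ is taken in dimension $\dim F$. If it is zero, $P$ is \emph{negligible} in $C$.
\end{definition}

If $O$ is a vertex of all maximal simplices, then $T$ is a \emph{star-triangulation} and $P$ is a \emph{star-polytope}. In this case $O$ is a vertex of every $V$-simplex of $T$, because it lies in its affine span. A star-polytope is \emph{complete} if it generates the cone $C$.

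\subsection{Local $h$-polynomials and thin triangulations}

Let $\Sigma$ be a simplicial fan with support $C$. For $\tau\in\Sigma$ let $L(\tau)$ be the span of the smallest face of $C$ containing $\tau$, and let $e(\tau)=\dim L(\tau)-\dim\tau$. Thus $e(\tau)=0$ exactly for $V$-cones.

\begin{definition}
The \emph{local $h$-polynomial} of $\Sigma$ is
$$\ell(\Sigma;t)=\sum_{\tau\in\Sigma}(-1)^{\codim\tau}\,t^{\,n-e(\tau)}(t-1)^{e(\tau)}.$$
The fan is \emph{thin} if $\ell(\Sigma;1)=0$.
\end{definition}

For $\rho\in\Sigma$, the images of the cones $\tau\ge\rho$ in $\R^n/\spn\rho$ form a simplicial fan $\Sigma/\rho$. Its support $C/\rho$ is a cone of the same type as $C$: it is given by $x_i\ge0$ for those $i\le m$ for which $x_i$ vanishes on $\rho$. The $V$-cones of $\Sigma/\rho$ are the images of the $V$-cones $\tau\geq\rho$.

A star-triangulation $T$ of a complete star-polytope defines a simplicial fan with support $C$. For $O\le\D\in T$, the \emph{localized triangulation} $T/\D$ is the quotient of this fan by the cone over $\D$. Thus
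\begin{equation}\label{ell}
\ell(T/\D;1)=\sum_{\substack{\D\le\D_1\in T\\ \D_1\text{ is }V}}(-1)^{\codim\D_1}.
\end{equation}

\subsection{Shifted box points and $0$-thin simplices}

Let $\D$ be a lattice simplex with vertices $O,v_1,\dots,v_k$, and let $u\in\R^n$. Denote by $\Capa_u(\D)$ the number of points of $\Z^n+u$ in the open box $\{\sum t_iv_i:0<t_i<1\}$. For $k=0$ this box is $\{O\}$.

The half-open box $\{\sum t_iv_i:0\le t_i<1\}$ is the disjoint union of the open boxes of the faces of $\D$ containing $O$. It is also a fundamental domain of $\sum\Z v_i$, a sublattice of index $\Vol(\D)$ in $\Z^n\cap\spn\D$. Therefore
\begin{equation}\label{box}
\Vol(\D)=\sum_{O\le\D_0\le\D}\Capa_u(\D_0)\qquad\text{for every }u\in\spn\D.
\end{equation}

\begin{definition}
The simplex $\D$ is \emph{$0$-thin} if $\Capa_0(\D)=0$.
\end{definition}

By M\"obius inversion of \eqref{box}, this means that the Newton number of $\D$ in its own cone is zero, which is the definition used in \cite{Sel}.

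\section{Main results}\label{results}

Let $S=\{i:G_i>0\}$ and let $\pi$ be the projection along the line $OG$. Put
$$C_G=\pi(\R^n_{\ge0})\cong\R^{n-|S|}_{\ge0}\oplus\R^{|S|-1},\qquad \Pi_G=\pi(\Gamma_{+G}\setminus\Gamma_+).$$
The closure of $\Pi_G$ has the same Newton number as $\Pi_G$ (\S\ref{vis_sec}) and is a complete star-polytope (\S\ref{complete}). So the second part of the following theorem applies to the output of the first.

\begin{theorem}[Arnold's monotonicity criterion, {\cite[Theorem 3.3]{Sel}}]\label{main}\
\begin{enumerate}
\item (Negligible criterion) We have $\nu(\Gamma_-)=\nu(\Gamma_{-G})$ if and only if $\nu_{C_G}(\Pi_G)=0$.
\item (Thin criterion) Let $T$ be any star-triangulation of a complete star-polytope $P\subset C$. Then $\nu_C(P)=0$ if and only if $T/\D$ is thin for every simplex $O\le\D\in T$ that is not $0$-thin.
\end{enumerate}
\end{theorem}

Both parts use the following known fact, which we prove in \S\ref{pos_sec}.

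\begin{lemma}[Positivity lemma]\label{pos}
For every simplicial fan $\Sigma$ with support $C$, the coefficients of $\ell(\Sigma;t)$ are non-negative.
\end{lemma}

The Negligible criterion follows from a pair of exact formulas. Choose a lattice triangulation of $\Gamma$ refining its faces and join it to $O$. This gives a star-triangulation $T_\Gamma$ of the closure of $\Gamma_-$. For $O<\D\in T_\Gamma$ let $\D'\subset\Gamma$ be the facet of $\D$ opposite to $O$, and let $\lambda_\D$ be the linear function on $\spn\D$ which equals $1$ on $\D'$.

\begin{definition}
The simplex $\D$ is \emph{visible} if $G\in\spn\D$ and $\lambda_\D(G)<1$.
\end{definition}

Compact facets of $\Gamma_+$ have strictly positive inner normals, and $\lambda_\D$ is a restriction of such a normal. Hence
\begin{equation}\label{between}
0<\lambda_\D(G)<1\qquad\text{for every visible }\D.
\end{equation}

\begin{theorem}[Jump formulas]\label{jump}
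Choose $u\in\R^S$ such that $1$ and the numbers $u_i$, $i\in S$, are linearly independent over $\mathbb Q$. Put $w(\D)=\Capa_u(\D)\cdot\ell(T_\Gamma/\D;1)$ and $g=\gcd(G_1,\dots,G_n)$. Then
\begin{align*}
\nu(\Gamma_-)-\nu(\Gamma_{-G})&=\sum_{\D\text{ visible}}\bigl(1-\lambda_\D(G)\bigr)\,w(\D),\\
g\cdot\nu_{C_G}(\Pi_G)&=\sum_{\D\text{ visible}}\lambda_\D(G)\,w(\D).
\end{align*}
\end{theorem}

\begin{remark}
Since $w\ge0$, the first formula proves the monotonicity of $\nu$. Moreover, the weights depend on $G$ only through $S$. So for fixed $S$ the jump is the restriction of a convex piecewise linear function of $G$, and it vanishes exactly when $G$ satisfies the linear inequalities $\lambda_\D(G)\ge1$ for all $\D$ with $w(\D)>0$.
\end{remark}

\section{Proof of the Positivity lemma \ref{pos}}\label{pos_sec}

Orient the cones of $\Sigma$. A \emph{coefficient system} $F$ consists of a real vector space $F(\tau)$ for each cone, with compatible restriction maps to its faces. It defines a chain complex with $\bigoplus_{\dim\tau=q}F(\tau)$ in degree $q$, whose differential is the signed sum of the restrictions to facets. Denote its homology by $H_q(F)$.

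Fix $0\le p\le n$. Let $N(\tau)\subset L(\tau)^*$ be the space of linear forms vanishing on $\tau$. It has dimension $e(\tau)$. Restriction of forms and polynomials makes
$$A(\tau)=\Lambda^pN(\tau)\qquad\text{and}\qquad B^i(\tau)=\Sym^i(\spn\tau)^*\otimes\Lambda^{p-i}L(\tau)^*\quad(0\le i\le p)$$
into coefficient systems. We show that the coefficient of $t^{n-p}$ in $\ell(\Sigma;t)$ is $\dim H_{n-p}(A)$.

\medskip\noindent\textbf{Step 1: there is an exact sequence $0\to A\to B^0\to\dots\to B^p\to0$.}
The first map is the inclusion. The others are the Koszul differentials
$$f\otimes\xi_1\wedge\dots\wedge\xi_r\ \longmapsto\ \sum_j(-1)^{j-1}(f\cdot\xi_j|_{\spn\tau})\otimes\xi_1\wedge\dots\widehat{\xi_j}\dots\wedge\xi_r,$$
which commute with restrictions. To check exactness at $\tau$, write $L(\tau)^*=U\oplus N(\tau)$ with $U\cong(\spn\tau)^*$. Then $B^\bullet(\tau)$ is the direct sum over $0\le r\le p$ of the complexes
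$$\bigl(\Lambda^rU\to U\otimes\Lambda^{r-1}U\to\dots\to\Sym^rU\bigr)\otimes\Lambda^{p-r}N(\tau).$$
The bracket is the degree $r$ part of the Koszul complex of the polynomial ring $\Sym U$, so it is acyclic for $r>0$. The summand with $r=0$ is $A(\tau)$.

\medskip\noindent\textbf{Step 2: $H_q(B^i)=0$ for $q<n$.}
Choose a generator $v$ on each ray of $\Sigma$, and let $y_v$ be the corresponding coordinate on the cones containing $v$. The space $B^i(\tau)$ has a basis of elements $y^\alpha\otimes\bigwedge_{j\in J}x_j$. Here $y^\alpha$ is a monomial of degree $i$ in the coordinates of $\tau$, and $J$ indexes $p-i$ coordinates of the coordinate subspace $L(\tau)$. Restriction to a face sends a basis element to the basis element with the same name if there is one, and to zero otherwise. So the chain complex splits into summands indexed by the pairs $(\alpha,J)$.

Fix such a pair. Let $\rho$ be the cone spanned by the rays occurring in $y^\alpha$, and put $d=n-\dim\rho$. The summand has one generator for each cone $\tau\ge\rho$ which lies in none of the walls $\{x_j=0\}$ with $j\in J$, $j\le m$. The relative interiors of the images of these cones in $C/\rho$ decompose the set
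$$X=\{x\in C/\rho:\ x_j>0\text{ for all }j\in J\text{ such that }j\le m\text{ and }x_j|_\rho=0\}$$
into open cells. Thus the summand is the reduced cellular chain complex of the one-point compactification of $X$, with degrees raised by $\dim\rho$. Now $X$ is a product of lines, open half-lines and closed half-lines. It is homeomorphic to $\R^d$ or to a closed half-space, so its compactification is a $d$-sphere or a ball. Hence the summand has no homology outside degree $d+\dim\rho=n$.

\medskip\noindent\textbf{Step 3: the Euler characteristic.}
Cut the sequence of Step 1 into short exact sequences $0\to Z^i\to B^i\to Z^{i+1}\to0$, where $Z^0=A$ and $Z^p=B^p$. For $q<n-p$, Step 2 shows that the connecting maps
$$0=H_{q+p}(Z^p)\to\dots\to H_{q+1}(Z^1)\to H_q(A)$$
are surjective, so $H_q(A)=0$. For $q>n-p$ the chain group itself is zero, since a cone of dimension $q$ has $e(\tau)\le n-q<p$. Only $H_{n-p}(A)$ remains, and therefore
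$$\dim H_{n-p}(A)=\sum_{\tau\in\Sigma}(-1)^{n-p-\dim\tau}\binom{e(\tau)}{p}.$$
The right-hand side is the coefficient of $t^{n-p}$ in $\ell(\Sigma;t)$. \qed

\section{Arnold's monotonicity problem in arbitrary dimension}

\subsection{Proof of the Thin criterion, Theorem \ref{main} (2)}\label{thin_proof}

Substitute \eqref{box} with $u=0$ into the definition of $\nu_C(P)$ and exchange the two sums. By \eqref{ell} we get the \emph{Star-formula}
\begin{equation}\label{star}
\nu_C(P)=\sum_{O\le\D\in T}\Capa_0(\D)\cdot\ell(T/\D;1).
\end{equation}
By Lemma \ref{pos} all summands are non-negative. The sum is therefore zero if and only if each summand has a zero factor. \qed

\subsection{Visibility lemma}\label{vis_sec}

We first write the two Newton numbers of Theorem \ref{jump} as alternating sums over $T_\Gamma$.

\begin{lemma}[Visibility lemma]\label{vis}
With both sums taken over the visible $V$-simplices,
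\begin{align*}
\nu(\Gamma_-)-\nu(\Gamma_{-G})&=\sum(-1)^{\codim\D}\bigl(1-\lambda_\D(G)\bigr)\Vol(\D),\\
g\cdot\nu_{C_G}(\Pi_G)&=\sum(-1)^{\codim\D}\lambda_\D(G)\Vol(\D).
\end{align*}
\end{lemma}

\begin{proof}
Put $D=\Gamma_{+G}\setminus\Gamma_+$ and $D_I=D\cap\R^I$. Each point of $D$ is a convex combination of $G$ and a point of $\Gamma_+$ in which $G$ has positive weight. So $D_I$ is empty unless $I\supset S$, and then $D_I=\Conv(\Gamma_+\cap\R^I,G)\setminus\Gamma_+$. The faces of $C_G$ are the cones $\pi(\R^I_{\ge0})$ with $I\supset S$. Such a face has codimension $n-|I|$ and meets $\Pi_G$ in $\pi(D_I)$.

It remains to compute $\Vol(D_I)$ and $\Vol(\pi(D_I))$ for a fixed $I\supset S$. Below, $\D$ ranges over the $V$-simplices spanning $\R^I$. The simplices $\D'$ triangulate the compact facets of $\Gamma_+\cap\R^I$. Since this polyhedron is convenient, it is cut out of $\R^I_{\ge0}$ by the inequalities $\lambda_\D\ge1$.

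\emph{Pyramids.} A segment from $G$ to a point of $\Gamma_+\cap\R^I$ enters $\Gamma_+$ through a facet whose inequality fails at $G$. Conversely, each point of such a facet is the entry point of the segment joining it to $G$. Hence $D_I$ is the union of the pyramids $\Conv(G,\D')$ with visible $\D$, with their bases removed, and these pyramids have disjoint interiors. Comparing heights over the base $\D'$ gives
$$\Vol\Conv(G,\D')=\bigl(1-\lambda_\D(G)\bigr)\Vol(\D).$$

\emph{Projections.} For $x\in D_I$, the ray $x+\R_{\ge0}G$ enters $\Gamma_+$ at a point of some $\D'$, and then $\lambda_\D(x)<1$. As $x$ lies between $G$ and a point where $\lambda_\D\ge1$, the simplex $\D$ is visible. Conversely, if $\D$ is visible and $y$ is in the relative interior of $\D'$, then $y-\varepsilon G\in\Conv(G,\D')\setminus\D'\subset D_I$ for small $\varepsilon>0$. So the closure of $\pi(D_I)$ is the union of the simplices $\pi(\D')$ with visible $\D$, and $\pi(D_I)$ contains their interiors. These simplices do not overlap, because $\min_\D\lambda_\D$ is strictly increasing in the direction $G$.

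If $v_1,\dots,v_k$ are the vertices of $\D'$, then $G-\lambda_\D(G)v_1$ lies in the span of the vectors $v_j-v_1$. The vector $G/g$ is primitive, so
$$\Vol\pi(\D')=\bigl|\det(G/g,\,v_2-v_1,\dots,v_k-v_1)\bigr|=\frac{\lambda_\D(G)}{g}\Vol(\D).$$
Summing over $I\supset S$ with the signs $(-1)^{n-|I|}$ gives both formulas.
\end{proof}

A $V$-simplex whose span contains $G$ is visible if and only if it is a face of a visible $n$-simplex. So replacing $\Pi_G$ by its closure changes none of the volumes above.

\subsection{Proof of Theorem \ref{jump} and of the Negligible criterion}\label{negl_proof}

\begin{proof}[Proof of Theorem \ref{jump}]
The choice of $u$ guarantees that
\begin{equation}\label{key}
\Capa_u(\D_0)>0\quad\Longrightarrow\quad G\in\R^S\subset\spn\D_0 .
\end{equation}
Indeed, an integer linear form vanishing on $\D_0$ then vanishes at a point of $\Z^n+u$. So it takes an integer value at $u$, which forces its coefficients indexed by $S$ to be zero.

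Let $\psi(s)$ be either $1-s$ or $s$. The span of a visible $V$-simplex is a coordinate subspace containing $G$, so it contains $u$ and \eqref{box} applies. The sums of Lemma \ref{vis} become
$$\sum_{\substack{\D\text{ visible}\\ \D\text{ is }V}}\ \sum_{O\le\D_0\le\D}(-1)^{\codim\D}\,\psi\bigl(\lambda_\D(G)\bigr)\Capa_u(\D_0).$$
If $\Capa_u(\D_0)>0$, then by \eqref{key} we have $\lambda_\D(G)=\lambda_{\D_0}(G)$ for all $\D\ge\D_0$. In particular, $\D$ is visible exactly when $\D_0$ is. Exchanging the sums, we obtain
$$\sum_{\D_0\text{ visible}}\psi\bigl(\lambda_{\D_0}(G)\bigr)\Capa_u(\D_0)\sum_{\substack{\D\ge\D_0\\ \D\text{ is }V}}(-1)^{\codim\D}.$$
By \eqref{ell}, the inner sum is $\ell(T_\Gamma/\D_0;1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
In Theorem \ref{jump} the weights $w(\D)$ are non-negative by Lemma \ref{pos}, and their coefficients are positive by \eqref{between}. So each of the two sums is zero if and only if $w(\D)=0$ for all visible $\D$.
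\end{proof}

\begin{ex}
Take the Newton polygon of $x^a+y^b$, triangulated by one triangle, and $G=(g,0)$ with $0<g<a$. Let $u=(\sqrt2,0)$. There are two visible simplices, both with $\lambda_\D(G)=g/a$. The horizontal edge has $\Capa_u=a$ and $\ell=0$. The triangle has $\Capa_u=a(b-1)$ and $\ell=1$. So the jump is $(a-g)(b-1)$, and $\nu_{C_G}(\Pi_G)=b-1$.
\end{ex}

\section{Complements}

Neither of the following subsections is used in the proofs above.

\subsection{The closure of $\Pi_G$ is a complete star-polytope}\label{complete}

We verify this by constructing what \cite{Sel} calls a bottom triangulation. Here $\D$ ranges over the visible $n$-simplices. Let $Q$ be the convex cone with apex $G$ formed by the rays from $G$ through $\Gamma_+$. By the proof of Lemma \ref{vis}, the cones at $G$ of the pyramids $\Conv(G,\D')$ triangulate $Q$. Each $\lambda_\D$ increases along each of these rays, so
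\begin{equation}\label{D}
D=\{x\in Q:\ \lambda_\D(x)<1\text{ for some visible $n$-simplex }\D\}.
\end{equation}
The cone $Q$ contains $G+\R^n_{\ge0}$ and satisfies $x_i\ge0$ for $i\notin S$, so $\pi(Q)=C_G$. Each $\lambda_\D$ is bounded below on $Q$, so every fibre of $\pi|_Q$ has a lowest point with respect to the direction $G$. These points form a union $Q_0$ of faces of $Q$, which $\pi$ maps bijectively onto $C_G$.

Consequently, the faces of the pyramids which contain $G$ and lie in $Q_0$ project to a star-triangulation of a complete star-polytope $P\subset\overline{\Pi_G}$. By \eqref{D}, the lowest point of the fibre through a point of $D$ is again in $D$, and so it lies in one of these faces. Hence $\Pi_G\subset P$, and $P=\overline{\Pi_G}$.

\subsection{The Links-formula and the Merged formula}\label{links}

For completeness we recover the other two formulas of \cite[\S5.3]{Sel}, by the regrouping used there and in \cite{Fur04}. Let $T$ triangulate a polytope $P\subset C$ which is \emph{sticky}: no $V$-simplex lies in the boundary of $P$ in the topology of $C$. Then for each $V$-simplex $\D_0$, the projections along $\D_0$ of the simplices containing it form a complete star-polytope $P/\D_0$ in $C/\D_0$.

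The $V$-faces of an $n$-simplex in $C$ are closed under intersection. To see this, for $K\subset\{1,\dots,m\}$ let $W(K)$ be the set of vertices at which some $x_i$, $i\in K$, is positive. These coordinates are linearly independent functions on the vertex set, so $|W(K)|\ge|K|$. Equality means that the remaining vertices form a $V$-face spanning $\{x_i=0,\ i\in K\}$. Equality for $K$ and $K'$ implies equality for their union, since
$$|W(K\cup K')|\le|W(K)|+|W(K')|-|W(K\cap K')|\le|K\cup K'|.$$

So each simplex $\D\in T$ having a $V$-face has a smallest one, which we denote by $m(\D)$. Group the $V$-simplices in the definition of $\nu_C(P)$ according to $m(\D)$, and use $\Vol(\D)=\Vol(m(\D))\Vol(\D/m(\D))$. This gives the first equality below, and \eqref{star} gives the second:
\begin{align*}
\nu_C(P)&=\sum_{\D_0\text{ a minimal $V$-simplex}}\Vol(\D_0)\cdot\nu_{C/\D_0}(P/\D_0)\\
&=\sum_{\D\text{ has a $V$-face}}\Vol(m(\D))\cdot\Capa_0(\D/m(\D))\cdot\ell(T/\D;1).
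\end{align*}
These are the Links-formula and the Merged formula. The localization $T/\D$ is taken in $P/m(\D)$, and the last sum must include the simplices which have a $V$-face without being $V$-simplices themselves. All summands are non-negative by Lemma \ref{pos}.

\end{document}
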